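# Root expansions of Wiener–Hopf factors without complete monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov expressed the Wiener–Hopf factor of a Lévy process as a product, and the law of its supremum at an exponential time as a series, over the roots of $\psi(z)=q$. He assumed that the Lévy density is a series of exponentials with positive coefficients. We prove both expansions, suitably summed, under a growth condition that involves only the large positive jumps. The coefficients may have any signs and the roots may be complex. For bounded positive jumps this settles a conjecture of Kuznetsov and Peng: their partial fraction expansion always holds after grouping of terms, and can diverge everywhere without grouping. For almost every $q$, a root expansion holds with no growth condition at all.

## 1. Introduction and results

Let $X$ be a Lévy process with Lévy measure $\Pi$ and exponent $\psi$, so that $\mathbb Ee^{zX_t}=e^{t\psi(z)}$ for $z\in i\mathbb R$. Let $S$ and $I$ be its supremum and infimum up to an independent exponential time of rate $q>0$. Put $M(z)=\mathbb Ee^{zS}$ and $\mathbb H=\{\operatorname{Re}z>0\}$.

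Suppose that on each half-line $\Pi$ has a density of the form $\sum a_n\rho_ne^{-\rho_n|x|}$, with $a_n>0$ and $0<\rho_n\uparrow\infty$. Kuznetsov [K, Theorem 1] proved that
$$M(z)=\prod_{n\ge1}\frac{1-z/\rho_n}{1-z/\zeta_n},\qquad \mathbb P(S>x)=\sum_{n\ge1}c_ne^{-\zeta_nx}.\tag{1}$$
Here the solutions $\zeta_n\in\mathbb H$ of $\psi=q$ are real and interlace with the poles $\rho_n$, and the $c_n>0$ are explicit products.

### 1.1 Previous results

The general results in this direction cover three classes.

* **Completely monotone jumps.** Kuznetsov, Kyprianou and Pardo [KKP] proved a converse to (1) and many further identities. Rogers [R] showed that $S$ is a mixture of exponentials whenever the jumps are completely monotone, and Kwaśnicki [Kw1, Kw2] developed the space-time theory. By Vigon's formula for the ladder height measure [V], only the positive jumps matter for Rogers's conclusion. These results depend on positivity of the mixing measure.
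* **Positive jumps with rational transform.** Lewis and Mordecki [LM] obtained finite versions of both formulas, for arbitrary negative jumps.
* **Bounded positive jumps.** Here there are infinitely many complex roots. Kuznetsov and Peng [KP] proved a product formula. They conjectured the partial fraction expansion of $M$, and the resulting series for the law of $S$, when $\mathbb P(S=0)=0$ [KP, §2.2]. They proved a related series for scale functions under regularity assumptions on $\Pi$.

Related residue series have been studied for renewal functions [DR] and for retarded delay equations [VL].

### 1.2 Hypotheses and notation

Throughout we assume:

**(M)** $\mathbb Ee^{\delta X_1}<\infty$ for some $\delta>0$, and $\psi$ continues meromorphically from $0<\operatorname{Re}z<\delta$ to $\mathbb H$.

A *root* is a solution of $\psi(\zeta)=q$ in $\mathbb H$. For $a\in\mathbb H$, let $m(a)$ be the order of $q-\psi$ at $a$, positive at roots and negative at poles.

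Under (M), $M$ is meromorphic in $\mathbb C$ and its poles are the roots (Section 2). Let $P_\zeta$ be the principal part of $M$ at a root $\zeta$, and put
$$\tau_\zeta(x)=-\operatorname*{Res}_{w=\zeta}\frac{e^{-xw}M(w)}{w}.$$
This is a polynomial in $x$ times $e^{-\zeta x}$. For a simple root,
$$\tau_\zeta(x)=c_\zeta e^{-\zeta x},\qquad P_\zeta(z)=\frac{c_\zeta\,\zeta}{\zeta-z},\qquad c_\zeta=\lim_{z\to\zeta}(1-z/\zeta)M(z).$$

Our growth condition is:

**(G)** There are $\vartheta\in[0,\pi/2)$, $0<\alpha<\pi/(\pi/2-\vartheta)$ and $C$ such that all $z\in\mathbb H$ of large modulus satisfy
$$\log|\psi(z)|\le C|z|^\alpha+C\log^+\frac1{|\operatorname{Im}z|},\qquad\text{and}\qquad |\psi(z)|\ge|z|^2\ \text{ if }|\arg z|<\vartheta .$$

The main case is $\vartheta=0$. The second requirement is then void, and any $\alpha<2$ is allowed.

**Examples.** Conditions (M) and (G) hold with $\vartheta=0$ whenever, on some half-line $(b,\infty)$ with $b>0$,
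$$\Pi(dx)=\Big(\sum_n b_ne^{-\rho_nx}+r(x)\Big)dx+\Pi_0(dx),\tag{2}$$
where:

* the $b_n$ are real, $0<\rho_n\to\infty$, and $\sum|b_n|e^{-\rho_nb}<\infty$;
* $r$ is a finite linear combination of functions $x^je^{-\rho x}$ with $j\in\{0,1,\dots\}$ and $\operatorname{Re}\rho>0$;
* $\Pi_0$ is a signed measure with $\int e^{x^\kappa}|\Pi_0|(dx)<\infty$ for some $\kappa>2$.

Indeed, up to constants the series contributes $e^{bz}\sum b_ne^{-\rho_nb}/(\rho_n-z)$ to $\psi$, and $r$ contributes $e^{bz}$ times a rational function. The measure $\Pi_0$ contributes an entire function that is $O(\exp|z|^{\kappa/(\kappa-1)})$. The rest of $\psi$ is holomorphic in $\mathbb H$ and is $O((1+|z|)^2e^{b\operatorname{Re}z})$.

Nothing is assumed in (2) about the drift, the Gaussian part, or $\Pi$ on $(-\infty,b]$. So (2) contains the classes of [K], [LM] and [KP], and their independent sums. It also contains, for instance, logistic and Gumbel jumps. Merton's model with Gaussian jumps satisfies (G) with $\vartheta=\pi/8$ and $\alpha=2$.

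### 1.3 New results

**Theorem 1 (series).** Assume (M) and (G), and let $q>0$. There is $K>1$ and, for all large $R$, a conjugation-invariant set of roots $Z_R$ with
$$\{\text{roots }\zeta:|\zeta|<R\}\subset Z_R\subset\{\text{roots }\zeta:|\zeta|\le R^K\},$$
such that the following hold.

(a) For every $x>0$,
$$\mathbb P(S>x)+\tfrac12\mathbb P(S=x)=\lim_{R\to\infty}\sum_{\zeta\in Z_R}\tau_\zeta(x).$$

(b) If $\mathbb P(S=0)=0$, these sums converge to $\mathbb P(S>x)$ uniformly on $[0,\infty)$, and
$$M(z)=\lim_{R\to\infty}\sum_{\zeta\in Z_R}P_\zeta(z)$$
locally uniformly on the complement of the roots in $\mathbb C$.

Taking $R_{n+1}=2R_n^K$ turns these limits into series with grouped terms. The grouping does not depend on $x$ or $z$. For bounded positive jumps one can take $K=7$, and (b) is then the Kuznetsov–Peng expansion with grouped terms, with no regularity assumption on $\Pi$.

The product in (1) need not converge in our generality, so we use an Abel-type summation. Fix a smooth non-increasing function $\varrho$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a positive integer $N$, define
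$${\prod_a}^{*}\Big(1-\frac za\Big)^{-m(a)}=\lim_{\lambda\to\infty}\lim_{R\to\infty}\exp\Big(-\sum_a m(a)\,\frac{\varrho(|a|/R)}{(1+a/\lambda)^{N}}\operatorname{Log}\Big(1-\frac za\Big)\Big),$$
where $a$ runs over the roots and poles in $\mathbb H$. Let $\psi_+(z)=\int_{(1,\infty)}e^{zx}\Pi(dx)$. Under (M), this function continues meromorphically to $\mathbb C$.

**Theorem 2 (product).** Assume (M). Assume also either (G), or that $\psi_+$ has finite order, with no restriction on the location of its poles. Let $q>0$ and let $N$ be large enough. Then, for every $z\in\mathbb C$ other than a root or a pole in $\mathbb H$, and every simple root $\zeta$,
$$M(z)={\prod_a}^{*}\Big(1-\frac za\Big)^{-m(a)},\qquad c_\zeta={\prod_{a\ne\zeta}}^{*}\Big(1-\frac \zeta a\Big)^{-m(a)}.$$

No undetermined exponential factor appears. The weights have modulus at most $1$, so $\prod^*$ is the ordinary product if $\sum|m(a)/a|<\infty$. By Abel's test, it is also the ordinary product if the roots and poles are real, simple and interlacing. In that case $c_\zeta>0$ and grouping is immaterial. Thus on Kuznetsov's class, Theorems 1 and 2 reduce to (1).

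For typical $q$, no growth condition is needed and the roots can be ordered by modulus.

**Theorem 3 (almost every $q$).** Assume only (M). For every $x>0$ and almost every $q>0$,
$$\mathbb E(S-x)^+=\lim_{n\to\infty}\sum_{|\zeta|<n^3}\int_x^\infty\tau_\zeta(y)\,dy .$$

By Fubini's theorem, for almost every $q$ this holds for almost every $x$, and so determines the law of $S$.

**Theorem 4 (the qualifications are needed).**

(a) There are a subordinator with unit drift and jumps in $(0,1)$, and a $q>0$, with the following properties. All roots are simple, but for every $z$ the numbers $P_\zeta(z)+P_{\bar\zeta}(z)$ are unbounded as $\zeta$ runs over the roots. Hence the ungrouped Kuznetsov–Peng series diverges at every point.

(b) There are two processes with entire exponents that have, for $q=1$, the same simple roots but different functions $M$. For one of them, the conclusion of Theorem 1(a) fails for every grouping, and $q=1$ is exceptional in Theorem 3. These two failures also occur for a process whose $\psi_+$ has order one and infinitely many non-real poles.

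Results for $I$ follow by applying the theorems to $-X$ when it satisfies the hypotheses. We do not claim that the bound on $\alpha$ in (G) is optimal.

## 2. Continuation of the factor

We use three standard facts [B, Ch. VI; Ky, Ch. 6; Sa, §45]. Put $B(z)=1/\mathbb Ee^{zI}$ for $\operatorname{Re}z\ge0$.

1. On the imaginary axis, $M=qB/(q-\psi)$.
2. Each of $1/M(-z)$ and $B(z)$ has the form $1+\Phi(z)$, where $\Phi(z)=dz+\int_0^\infty(1-e^{-zx})\Lambda(dx)$ is the Laplace exponent of a subordinator, possibly zero. For compound Poisson $X$, this holds because $S$ and $-I$ are geometric sums of ladder heights.
3. The Spitzer–Rogozin formula holds:
$$B(z)=\exp\int_0^\infty t^{-1}e^{-qt}\,\mathbb E[1-e^{zX_t};X_t<0]\,dt.\tag{3}$$

Define
$$F(z)=\frac1{M(z)}\quad(\operatorname{Re}z\le0),\qquad F(z)=\frac{q-\psi(z)}{qB(z)}\quad(\operatorname{Re}z\ge0).\tag{4}$$
By fact 2,
$$1\le\operatorname{Re}f\le|f|\le C(1+|z|)\qquad\text{for } f=F(-z)\text{ and } f=B(z),\quad\operatorname{Re}z\ge0.\tag{5}$$

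The two definitions in (4) are continuous up to the imaginary axis and agree there. By Morera's theorem, $F$ is meromorphic in $\mathbb C$. It satisfies $F(0)=1$ and $F(\bar z)=\overline{F(z)}$. Its zeros and poles lie in $\mathbb H$ and have orders $m(a)$. We extend $M$ to $\mathbb C$ as $1/F$. Since $M$ is holomorphic near $0$, $S$ has a finite exponential moment.

## 3. A crossing lemma

To sum residues, we need contours that pass between the roots and on which $M$ has a small integral. We know almost nothing about the location of the roots, so we use shortest paths in a weighted metric. Their length is bounded by an energy estimate in the spirit of Carleman's method, with an exponential weight of Agmon type.

For a function $f$ on a strip $\{s+it:0\le t\le\ell\}$, write $\|f\|_s^2=\int_0^\ell|f(s+it)|^2dt$.

**Lemma 5.** Let $0<\alpha<\nu<\pi/\ell$ and $K=3\nu/(\nu-\alpha)$. Let $G$ be meromorphic near the half-strip $\{s\ge s_0,\ 0\le t\le\ell\}$, with no poles in it for $t<\ell$. Assume that

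(i) $G(s)=e^{i\beta(s)}$, with $\beta$ real, continuous and bounded;

(ii) $\|\log^+|G|\|_s=O(e^{\alpha s})$.

Then there is a constant $C$ with the following property. For all large $\sigma$ and every positive continuous function $\omega$ on $Q=[\sigma,K\sigma]\times[0,\ell]$, some polygonal path $\gamma\subset Q$ joins the bottom of $Q$ to the top, avoids the zeros of $G$, and satisfies
$$\int_\gamma\frac{\omega}{|G|}\,|d\xi|\le C\,\Omega,\qquad \Omega:=\max_{\sigma\le s\le K\sigma}\|\omega\|_s .$$

*Proof.* Constants below do not depend on $\sigma$ or $\omega$. Let $Q'$ be $Q$ with the finitely many zeros of $G$ removed. The weight $\omega/|G|$ is continuous on $Q'$. Let $\eta$ be the infimum of the weighted lengths of polygonal paths in $Q'$ from bottom to top. It suffices to show that $\eta\le C\Omega$, and we may assume $\eta>0$.

*Step 1: a test function.* Let $d(\xi)$ be the weighted distance in $Q'$ from the bottom to $\xi$. It is locally Lipschitz, and $|\nabla d|\le\omega/|G|$ almost everywhere. Put
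$$\chi=(1-2d/\eta)^+,\qquad U=1+\log|G|,\qquad u=U^+,\qquad v=\chi u .$$

The function $u$ vanishes near each zero of $G$. The function $\chi$ vanishes near each point of the top that lies in $Q'$, and in particular near each pole. Hence $v$ and $\chi v$, extended by zero, are Lipschitz on $Q$, and $U$ is harmonic near their supports. Both functions equal $1$ on the bottom and $0$ on the top.

Where $u>0$ we have $1/|G|=e^{1-u}$, and $ue^{1-u}\le1$. Therefore
$$u|\nabla\chi|\le2\omega/\eta\quad\text{a.e.}\tag{6}$$

*Step 2: vertical energy.* Let $D(s)=\|\partial_tv\|_s^2$. Write $v=1-t/\ell+v_0$, so that $v_0$ vanishes at $t=0$ and at $t=\ell$. Then $D(s)=1/\ell+\|\partial_tv_0\|_s^2$. Wirtinger's inequality gives $\|v_0\|_s\le(\ell/\pi)\|\partial_tv_0\|_s$. Define $\varepsilon>0$ by $1+\varepsilon=\pi/(\nu\ell)$. We obtain
$$D(s)\ge1/\ell,\qquad \|v\|_s^2\le(1+\varepsilon)(\ell/\pi)^2D(s)+C.\tag{7}$$

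*Step 3: Green's formula.* Let $J=[2\sigma,3\sigma]$. On $[\sigma,K\sigma]$ define
$$\phi(s)=e^{-\nu\operatorname{dist}(s,J)}\min(1,\ s-\sigma,\ K\sigma-s).$$
This function increases from $0$ to $1$, equals $1$ on $J$, and then decreases to $0$.

On the bottom, the Cauchy–Riemann equations give $-\partial_tU=\beta'$. Green's formula therefore yields
$$\iint_Q\nabla U\cdot\nabla(\phi^2\chi^2u)=\int\phi^2\beta'\,ds=-\int(\phi^2)'\beta\,ds\le2\sup|\beta|.$$
The integrand on the left equals $|\nabla(\phi v)|^2-|v\nabla\phi+\phi u\nabla\chi|^2$ almost everywhere. Using (6) and $|x+y|^2\le(1+\varepsilon)|x|^2+(1+1/\varepsilon)|y|^2$, we get
$$\int\phi^2D\,ds\le(1+\varepsilon)\int(\phi')^2\|v\|_s^2\,ds+C\sigma\,\frac{\Omega^2}{\eta^2}+C.\tag{8}$$

*Step 4: absorption.* By (ii), $\|v\|_s\le Ce^{\alpha s}$. On $[\sigma,\sigma+1]$ we have $|\phi'|\le Ce^{-\nu\sigma}$. On $[K\sigma-1,K\sigma]$ we have $|\phi'|\le Ce^{-\nu(K-3)\sigma}=Ce^{-\alpha K\sigma}$. So these two intervals contribute $O(1)$ to the right side of (8).

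On $J$ we have $\phi'=0$. On the remaining intervals $|\phi'|=\nu\phi$, and (7) gives
$$(1+\varepsilon)(\phi')^2\|v\|_s^2\le\phi^2D+C\phi^2 .$$
The integral of $\phi^2$ outside $J$ is at most $1/\nu$. Cancelling the integral of $\phi^2D$ outside $J$ in (8) leaves
$$\frac\sigma\ell\le\int_JD\,ds\le C+C\sigma\,\frac{\Omega^2}{\eta^2}.$$
For $\sigma\ge2C\ell$, this gives $\eta^2\le2C\ell\,\Omega^2$. ∎

## 4. Proof of Theorem 1

**Applying the lemma.** Put $\ell=\pi/2-\vartheta$. The map $w=-ie^\xi$, with $\xi=s+it$, takes the strip $0\le t\le\ell$ onto the sector $-\pi/2\le\arg w\le-\vartheta$. It satisfies $|d\xi|=|dw|/|w|$ and $\operatorname{Re}w=e^s\sin t$. Define
$$G(\xi)=F(w)/F(-w).$$

For $t=0$ we have $F(-w)=\overline{F(w)}$ and $\operatorname{Re}F(w)\ge1$. So (i) holds with $\beta=2\operatorname{Arg}F(w)\in(-\pi,\pi)$. By (4), (5) and (G), for large $s$,
$$\log^+|G|\le Ce^{\alpha s}+C\log(1/\cos t).$$
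Hence $G$ has no poles with $0\le t<\ell$ and $s$ large, and (ii) holds.

Fix $\nu\in(\alpha,\pi/\ell)$. For bounded positive jumps we can take $\alpha=1$ and $\nu=7/4$, which gives $K=7$. Apply Lemma 5 with $\sigma=\log R$ and
$$\omega=\begin{cases}M(-\operatorname{Re}w)&\text{if }\mathbb P(S=0)=0,\\ (1+\operatorname{Re}w)^{-1}&\text{otherwise.}\end{cases}$$
In both cases $\Omega\to0$ as $R\to\infty$, by dominated convergence.

**The contour.** After passing to a subpath and erasing loops, $\gamma$ is simple and meets the top and bottom only at its endpoints. Its image in the $w$-plane runs from a point $-iT$, with $T\ge R$, to the ray $\arg w=-\vartheta$.

If $\vartheta>0$, continue this image to the positive real axis along a circle centred at $0$. On the added arc $|\psi(w)|\ge|w|^2$, so $M(w)=O(1/R)$ there by (4) and (5).

Now add the mirror image in the real axis. We obtain a simple arc $\Gamma_R$ from $-iT$ to $iT$. It avoids the roots, lies in $R\le|w|\le R^K$, and lies in $\mathbb H$ except for its endpoints. Let $Z_R$ be the set of roots enclosed by $\Gamma_R\cup[-iT,iT]$. This set is conjugation-invariant and satisfies the stated inclusions.

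We have $|M(w)|=|M(-w)|/|G|$ and $|M(-w)|\le M(-\operatorname{Re}w)\le1$. The lemma therefore gives
$$\int_{\Gamma_R}\frac{|M(w)|}{1+\operatorname{Re}w}\,\frac{|dw|}{|w|}\to0,\tag{9}$$
and, if $\mathbb P(S=0)=0$, the stronger statement
$$\int_{\Gamma_R}|M(w)|\,\frac{|dw|}{|w|}\to0.\tag{10}$$

**Part (a).** Apply the residue theorem to $e^{-xw}M(w)/w$, indenting the segment $[-iT,iT]$ to the right at $0$ and shrinking the indentation. With $\operatorname{Si}(y)=\int_0^y t^{-1}\sin t\,dt$, we get
$$\begin{aligned}\sum_{\zeta\in Z_R}\tau_\zeta(x)+\frac1{2\pi i}\int_{\Gamma_R}e^{-xw}M(w)\frac{dw}w&=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{-T}^{T}\mathbb Ee^{iy(S-x)}\frac{dy}y\\&=\mathbb E\Big[\frac12+\frac1\pi\operatorname{Si}\big(T(S-x)\big)\Big].\end{aligned}\tag{11}$$
The right side tends to $\mathbb P(S>x)+\frac12\mathbb P(S=x)$ by bounded convergence. For $x>0$ and $w\in\mathbb H$ we have $|e^{-xw}|\le\max(1,1/x)/(1+\operatorname{Re}w)$. So the integral over $\Gamma_R$ tends to $0$ by (9).

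**Part (b).** By fact 2, $S$ has the law of a subordinator with exponent $\Phi$ at an independent exponential time of rate one. If $\mathbb P(S=0)=0$, then $\Phi(\infty)=\infty$. The subordinator is then strictly increasing, so $S$ has no atoms.

For any $h>0$, the right side of (11) differs from $\mathbb P(S>x)$ by at most
$$C\,\mathbb P(|S-x|\le h)+C/(Th).$$
Since the distribution function of $S$ is uniformly continuous, the right side of (11) converges uniformly in $x$. By (10), the integral over $\Gamma_R$ tends to $0$ uniformly for $x\ge0$. This proves the first claim.

For the second claim, close $\Gamma_R$ by the left semicircle of radius $T$. For $|z|\le R/2$, not a root,
$$M(z)-\sum_{\zeta\in Z_R}P_\zeta(z)=\frac1{2\pi i}\oint\frac{M(w)}{w-z}\,dw,$$
and $|w-z|\ge|w|/2$ on the contour. The contribution of $\Gamma_R$ tends to $0$ by (10). On the semicircle $|M(w)|\le M(\operatorname{Re}w)$, and $M(-\infty)=0$. So its contribution tends to $0$ by dominated convergence. ∎

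## 5. Proof of Theorem 2

Write $dA$ for area measure.

**Step 1: a growth bound.** We show that, for some $N\ge3$,
$$\int_{|w|<R}\big|\log|F|\big|\,dA=O(R^N).\tag{12}$$

Suppose first that $\psi_+$ has finite order. The function $\psi-\psi_+$ is holomorphic in $\mathbb H$ and is $O((1+|z|)^2e^{\operatorname{Re}z})$ there. By (4) and (5), the Nevanlinna characteristics satisfy $T(r,F)\le T(r,\psi_+)+O(r)$. By Jensen's formula, the mean of $|\log|F||$ over $|w|=r$ is at most $2T(r,F)$. This gives (12).

Suppose instead that (G) holds. Choose a monic polynomial $p$ that cancels the poles of $F$ in a large disc. Then $L=\log|pF|$ is subharmonic in the upper half-plane, and
$$L(w)\le C(1+|w|)^\alpha+C\log^+(1/\operatorname{Im}w).$$
Also $L(iy)\ge0$ for large $y$, by (5).

For $0<y<R$, consider the half-disc $iy+\{|w|<2R,\ \operatorname{Im}w>0\}$. By scaling, its harmonic measure at $iy+iR$ has density at least $c/R$ on $iy+[-R,R]$, with $c>0$ an absolute constant. Thus, for large $R$,
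$$0\le L(iy+iR)\le CR^\alpha+C\log^+\frac1y-\frac cR\int_{-R}^RL^-(x+iy)\,dx .$$
Integrating over $y\in(0,R)$ shows that the integral of $L^-$ over $[-R,R]\times(0,R)$ is $O(R^{\alpha+2})$. The same bound holds for $L^+$ and for $|\log|p||$. By conjugation symmetry, (12) follows.

**Step 2: summing over roots and poles.** Fix $z\in\mathbb C$. Choose $r>|z|$ that is not the modulus of a zero or pole of $F$, and set
$$F_r(w)=F(w)\prod_{|a|<r}(1-w/a)^{-m(a)},\qquad h=F_r'/F_r,$$
$$\varphi(w)=(1+w/\lambda)^{-N}\operatorname{Log}(1-z/w),\qquad \varrho_R(w)=\varrho(|w|/R).$$

Let $\lambda>4r$ and $R>2\lambda$. Apply the Cauchy–Pompeiu formula to $\varrho_R\varphi h$ on $\{|w|>r,\ |w+\lambda|>\lambda/2\}$:
$$\sum_{|a|>r}m(a)\varrho_R(a)\varphi(a)=-\frac1{2\pi i}\oint_{|w|=r}\varphi h\,dw-\frac1{2\pi i}\oint_{|w+\lambda|=\lambda/2}\varphi h\,dw-\frac1\pi\int\varphi h\,\bar\partial\varrho_R\,dA .$$

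We treat the three terms from last to first.

As distributions, $h=2\partial\log|F_r|$. So the last term equals $\frac2\pi\int\log|F_r|\,\partial(\varphi\,\bar\partial\varrho_R)\,dA$. For fixed $\lambda$, the function $\partial(\varphi\,\bar\partial\varrho_R)$ is $O(R^{-N-3})$ and is supported in $R\le|w|\le2R$. Since $F_r$ also satisfies (12), this term tends to $0$ as $R\to\infty$.

In the left half-plane $\operatorname{Re}F>0$, so the Schwarz–Pick lemma gives $|F'/F|\le1/|\operatorname{Re}w|$. Hence $h$ and $\varphi$ are both $O(1/\lambda)$ on $|w+\lambda|=\lambda/2$. The middle term is therefore $O(1/\lambda)$.

Finally, $-\operatorname{Log}(1-z/w)=\int_0^z(w-b)^{-1}db$, and $h$ is holomorphic on $|w|\le r$. So, as $\lambda\to\infty$, the first term tends to $\int_0^zh(b)\,db$, whose exponential is $F_r(z)$.

We have shown that $1/F_r(z)=\prod^*_{|a|>r}(1-z/a)^{-m(a)}$. The weights of the finitely many points with $|a|<r$ tend to $1$. Restoring their factors gives the formula for $M(z)$. Taking $z=\zeta$ and restoring all factors except the one with $a=\zeta$ gives the formula for $c_\zeta$. ∎

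## 6. Proof of Theorem 3

As a function of $q$, the contour error is essentially a Cauchy transform. We use a form of Kolmogorov's classical inequality. For a compact real interval $E$ and a finite complex measure $\mu$ on $\mathbb C$,
$$\int_{E\setminus\operatorname{supp}\mu}\Big|\int\frac{\mu(d\xi)}{q-\xi}\Big|^{1/2}dq\le C_E\|\mu\|^{1/2}.\tag{13}$$

To check (13), split and conjugate $\mu$ so that it is positive and supported in $\operatorname{Im}\xi\le0$. Then $f(z)=i\int(z-\xi)^{-1}\mu(d\xi)$ has nonnegative real part in the upper half-plane, so $|f|^{1/2}\le\sqrt2\operatorname{Re}f^{1/2}$. For $y>0$, Poisson's formula gives
$$\frac1\pi\int_{\mathbb R}\frac{\operatorname{Re}f^{1/2}(q+iy)}{1+q^2}\,dq=\operatorname{Re}f^{1/2}(i+iy)\le\|\mu\|^{1/2}.$$
Letting $y\downarrow0$ and using Fatou's lemma proves (13).

Now fix $x>0$, and put
$$\Delta_R(q)=\mathbb E(S-x)^+-\sum_{|\zeta|<R}\int_x^\infty\tau_\zeta(y)\,dy .$$
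We have $\mathbb E(S-x)^+=\frac1{2\pi i}\int e^{-xw}M(w)w^{-2}dw$, along the imaginary axis with a small indentation to the right at $0$. The part with $|w|>R$ has modulus at most $1/R$.

Let $C_R$ be the closed right semicircle of radius $R\ge1$. Write $A(q,w)=qB(w)$, making the dependence of $B$ on $q$ explicit. If $q\notin\psi(C_R)$, the residue theorem gives
$$|\Delta_R(q)|\le\frac1R+\Big|\int_{C_R}\frac{e^{-xw}A(q,w)}{w^2\,(q-\psi(w))}\,dw\Big|.\tag{14}$$

Fix $q_0>0$. By (3),
$$\frac{A(q,w)}{A(q_0,w)}=\frac q{q_0}\exp\int_0^\infty\frac{e^{-qt}-e^{-q_0t}}t\,\mathbb E[1-e^{wX_t};X_t<0]\,dt .$$
This is holomorphic in $q$ on $|q-q_0|\le q_0/2$, and bounded there uniformly for $\operatorname{Re}w\ge0$. By (5) and Cauchy's estimates,
$$A(q,w)=\sum_{j\ge0}A_j(w)\Big(\frac{2(q-q_0)}{q_0}\Big)^j,\qquad|A_j(w)|\le C(1+|w|).$$

Let $\mu_j$ be the image under $\psi$ of the measure $e^{-xw}A_j(w)w^{-2}dw$ on $C_R$. Then
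$$\|\mu_j\|\le C\int_{-\pi/2}^{\pi/2}e^{-xR\cos\theta}d\theta\le\frac C{xR}.$$
For $q\in E=[3q_0/4,5q_0/4]$, the last term in (14) is at most $\sum_j2^{-j}|\int(q-\xi)^{-1}\mu_j(d\xi)|$.

For each $q$, only countably many $R$ satisfy $q\in\psi(C_R)$. By Fubini's theorem, $E\cap\psi(C_R)$ is a null set for almost every $R$. For such $R$, (13) gives
$$\int_E|\Delta_R(q)|^{1/2}dq\le C_{E,x}\,R^{-1/2}.$$
Since $\Delta_R(q)$ is left-continuous in $R$, Fatou's lemma extends this bound to every $R>1$. Summing over $R=n^3$ shows that $\Delta_{n^3}(q)\to0$ for almost every $q\in E$. Countably many such intervals cover $(0,\infty)$. ∎

## 7. Proof of Theorem 4

**Part (a).** Let $\mathcal P$ be the complete metric space $\{p\in L^1(0,1):p\ge0,\ \|p\|_1\le1\}$. To $p\in\mathcal P$ associate the subordinator with unit drift and Lévy density $p$, and take $q=2-\|p\|_1\ge1$. Then $\mathbb P(S=0)=0$ and $M=q/f_p$, where
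$$f_p(z)=2-z-\hat p(z),\qquad\hat p(z)=\int_0^1e^{zx}p(x)\,dx .$$
At a simple root, $c_\zeta=-q/(\zeta f_p'(\zeta))$.

For $k\ge1$, define two subsets of $\mathcal P$:

* $V_k$ consists of those $p$ for which all zeros of $f_p$ in $|z|\le k$ are simple.
* $U_k$ consists of those $p$ for which $f_p$ has a simple zero $\zeta$ with $\operatorname{Im}\zeta>k$, $|c_\zeta|>k$ and $|\arg c_\zeta|<\pi/4$.

Both sets are open, by Hurwitz's theorem. We show that both are dense.

If $p\neq0$, then $f_{\theta p}$ has a multiple zero only when $\theta$ is one of the countably many critical values of $(2-z)/\hat p(z)$. Letting $\theta\uparrow1$ through other values shows that $V_k$ is dense.

For $U_k$ we need an interpolation fact. Given $T_0,T_1\in\mathbb C$, there is $g\ge0$ supported in $[0,4\pi]$ with
$$\int t^je^{(1+i)t}g(t)\,dt=T_j\quad(j=0,1),\qquad\|g\|_1\le C(|T_0|+|T_1|).$$
Indeed, the four functions $t^je^t\cos t$ and $t^je^t\sin t$ are linearly independent on $[\pi,3\pi]$. So some real function supported there has these moments and is bounded by $C(|T_0|+|T_1|)$. Make it nonnegative by adding a multiple of $e^{-t}(2\pi-|t-2\pi|)^+$, whose two moments vanish.

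It suffices to approximate a function $p$ with $\|p\|_1<1$ and support in $[0,b]$, where $0<b<1$. Fix $x_0\in(b,1)$. Put $\zeta=n(1+i)$ and $p_n(x)=p(x)+n\,g(n(x-x_0))$. Then
$$f_{p_n}(\zeta)=f_p(\zeta)-e^{\zeta x_0}T_0,\qquad f_{p_n}'(\zeta)=f_p'(\zeta)-e^{\zeta x_0}(x_0T_0+T_1/n).$$
Choose $T_0,T_1$ so that $f_{p_n}(\zeta)=0$ and $f_{p_n}'(\zeta)=-1/(n\zeta)$. Both $T_0$ and $T_1$ are $O(n^2e^{-(x_0-b)n})$. Hence $p_n\to p$, and $p_n\in\mathcal P$ for large $n$. For $p_n$, the coefficient $c_\zeta$ is real and at least $n$. So $p_n\in U_k$ for large $n$.

By Baire's theorem, some $p$ lies in every $U_k\cap V_k$. For this $p$ all roots are simple. Along a sequence of roots tending to infinity, $|c_\zeta|\to\infty$ and $\operatorname{Re}c_\zeta\ge|c_\zeta|/\sqrt2$. For every fixed $z$, along this sequence,
$$P_\zeta(z)+P_{\bar\zeta}(z)=2\operatorname{Re}c_\zeta+o(|c_\zeta|),$$
which is unbounded.

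**Part (b).** Let $H(s)=\sum h_ns^n$ be one of
$$H_0(s)=1,\qquad H_1(s)=e^{(s-1)/2},\qquad H_2(s)=9/(4-s)^2 .$$
In each case $H(1)=1$ and $0\le2h_n\le h_{n-1}$. The compound Poisson subordinator with $\Pi(\{n\})=h_{n-1}-2h_n$ for $n\ge1$ satisfies (M). For $q=1$ it has
$$F(z)=1-\psi(z)=(2-e^z)H(e^z).$$

In all three cases the roots are the simple roots $\zeta_n=\log2+2\pi in$, $n\in\mathbb Z$. The choices $H_0$ and $H_1$ give entire exponents and different functions $M$. The choice $H_2$ gives an exponent of order one with poles at $\log4+2\pi in$.

We have $c_{\zeta_n}=1/(2H(2)\zeta_n)$ and $1/\zeta_n=\int_0^12^xe^{2\pi inx}dx$. Therefore
$$\sum_n\tau_{\zeta_n}(x)=\frac{2^{-x}}{2H(2)}\sum_n\frac{e^{-2\pi inx}}{\zeta_n}=\frac1{2H(2)},$$
with unconditional convergence in $L^2(0,1)$. On the other hand, $S$ is integer-valued, so for $0<x<1$,
$$\mathbb P(S>x)=1-M(-\infty)=1-\frac1{2H(0)}.$$

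For $H_1$ these two constants are $e^{-1/2}/2$ and $1-e^{1/2}/2$. For $H_2$ they are $2/9$ and $1/9$. In both cases they differ, so no grouping converges to $\mathbb P(S>x)$ on $(0,1)$. The two sides of the formula in Theorem 3 are then affine on $(0,1)$ with different slopes, so they agree at no more than one point there. ∎

## References

[B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[DR] C. Dombry and L. Rabehasaina, High order expansions for renewal functions and applications to ruin theory, arXiv:1611.09197.

[K] A. Kuznetsov, Wiener–Hopf factorization for a family of Lévy processes related to theta functions, *J. Appl. Probab.* 47 (2010), 1023–1033; arXiv:1201.5867.

[KKP] A. Kuznetsov, A. E. Kyprianou and J. C. Pardo, Meromorphic Lévy processes and their fluctuation identities, *Ann. Appl. Probab.* 22 (2012), 1101–1135.

[KP] A. Kuznetsov and X. Peng, On the Wiener–Hopf factorization for Lévy processes with bounded positive jumps, *Stochastic Process. Appl.* 122 (2012), 2610–2638; arXiv:1108.3008.

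[Kw1] M. Kwaśnicki, Fluctuation theory for Lévy processes with completely monotone jumps, *Electron. J. Probab.* 24 (2019), 1–40.

[Kw2] M. Kwaśnicki, Suprema of Lévy processes with completely monotone jumps: spectral-theoretic approach, *J. Spectr. Theory* 15 (2025), 13–122.

[Ky] A. E. Kyprianou, *Fluctuations of Lévy Processes with Applications*, 2nd ed., Springer, 2014.

[LM] A. L. Lewis and E. Mordecki, Wiener–Hopf factorization for Lévy processes having positive jumps with rational transforms, *J. Appl. Probab.* 45 (2008), 118–134.

[R] L. C. G. Rogers, Wiener–Hopf factorization of diffusions and Lévy processes, *Proc. London Math. Soc.* 47 (1983), 177–191.

[Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[V] V. Vigon, Votre Lévy rampe-t-il?, *J. London Math. Soc.* 65 (2002), 243–256.

[VL] S. M. Verduyn Lunel, *Exponential Type Calculus for Linear Delay Equations*, CWI Tract 57, Amsterdam, 1989.
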